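\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\ell}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Collapse time and parameter-free scaling law\\ in the critical Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radial solutions of the planar parabolic-elliptic Keller-Segel equation with mass above $8\pi$ collapse at a finite time $t_c$. The known scaling laws for the collapse width $L$ have logarithmic accuracy as $t\to t_c$, and they leave $t_c$ and a second constant $\beta$ undetermined. For masses close to $8\pi$ we prove a law for $L$ which holds to every logarithmic order, uniformly from any fixed fraction of $t_c$ up to the collapse. Its only inputs are the mass and the second moment of the initial density. It gives asymptotic formulas for $t_c$ and $\beta$. For arbitrary masses we prove that the widths of any two radial collapses agree, after one rescaling, up to a relative error $(t_c-t)^{1-\alpha}$ for every $\alpha>0$.
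\end{abstract}

\section{Introduction}

The subject of this paper is the reduced Keller-Segel equation (RKSE)
\begin{equation}\label{KS}
\p_t\rho=\Delta\rho-\nabla\cdot(\rho\nabla c),\qquad \Delta c=-\rho,\qquad {\bf r}\in\mathbb R^2,
\end{equation}
where $\nabla c$ is the Newtonian field of $\rho$. It models the chemotactic aggregation of cells \cite{KS} and a self-gravitating Brownian gas \cite{SC}. Throughout, the initial density $\rho_0$ is nonnegative, radial, bounded and integrable. The solution is then smooth and positive on a maximal interval $0<t<t_c$, and it can be continued as long as $\nabla c$ stays bounded.

The mass $N=\int\rho\,d{\bf r}$ is conserved, and $t_c<\infty$ exactly when $N>8\pi$ \cite{Wei}. We write
\[
N=8\pi(1+\eps),\qquad A=\int r^2\rho_0\,d{\bf r},\qquad t_v=\frac{A}{32\pi\eps}.
\]
If $A<\infty$, the virial identity $\frac{d}{dt}\int r^2\rho\,d{\bf r}=-32\pi\eps(1+\eps)$ gives $t_c\le t_v/(1+\eps)$. Other estimates of $t_c$ are found in \cite{Wei,BZ,Mah}. We know of no earlier asymptotic formula for $t_c$ as $\eps\to0$.

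\subsection{Summary of results}

Near the collapse, $\rho$ is close to the steady state $8L^2/(L^2+r^2)^2$ with a shrinking width $L$. We set
\[
L(t)=\Big(\frac{8}{\rho(0,t)}\Big)^{1/2},\qquad \theta=t_c-t,\qquad \sigma=\ln\frac{t_c}{\theta}.
\]
Following the construction of Herrero and Vel\'azquez \cite{HV}, the scaling
\begin{equation}\label{lead}
L=2e^{-1-\gamma/2}\sqrt\theta\,e^{-\sqrt{|\ln\theta|/2}}\,(1+o(1)),
\end{equation}
with $\gamma$ Euler's constant, was derived formally in \cite{Vel,Lush}. Stable collapses were constructed in \cite{RS} and, with the precise law \eqref{lead}, in \cite{CGMN}; see also \cite{BDPM}. Mizoguchi \cite{Miz} proved that every radial collapse behaves in this way (see \cite{BC1}). At the critical mass there is a different law, $L^2\sim A/(8\pi\ln t)$ as $t\to\infty$. It was proved for general data in \cite{BC2}, after the constructions in \cite{GM,DPDMW}.

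Dyachenko, Lushnikov and Vladimirova \cite{DLV} found that \eqref{lead} is inaccurate at any attainable $L$, and derived corrections from a formal three-mode truncation. Their formula contains $t_c$ and a second constant $\beta$. Both have to be extracted from the solution at a late time.

We prove three main results. The first two concern data with
\begin{equation}\label{H}
\int r^4\rho_0\,d{\bf r}\le KA^2<\infty,\qquad 0<\eps<\eps_0(K,n).
\end{equation}
Here $K$ and the order $n$ of the expansion are arbitrary, and $\eps_0$ is small. No closeness to a steady state is assumed. Except in Theorem \ref{T3} and its proof, the constants $C$, $c_0>0$ and those in $O(\cdot)$ depend only on $K$ and $n$. The large parameter $\Lambda>1$ is defined by
\begin{equation}\label{Lam}
\Lambda-\ln\Lambda=\ln(1/\eps)-\gamma .
\end{equation}

The \emph{first main result} is an equation for the width which starts at $t=0$ from an explicit initial value.

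\begin{theorem}\label{T1}
Assume \eqref{H}. There is a $C^1$ function $\ell(\sigma)=\sqrt{\Lambda^2+2\sigma}\,(1+O(1/\Lambda))$ with $\ell(0)=\Lambda+O(\eps)$ such that
\begin{align}
(\ell-1)\frac{d\ell}{d\sigma}&=\sum_{k=0}^n\frac{H_k(\sigma)}{\ell^k}+O\Big(\frac{\sqrt{t_c/t}}{\ell^{n+1}}\Big),&&0<t<t_c,\label{ode}\\
\frac{L^2}{4e^{-\gamma}\theta e^{-\ell}}&=\sum_{k=0}^n\frac{H_k(\sigma)}{\ell^k}+O\Big(\frac{\sqrt{t_c/t}}{\ell^{n+1}}\Big),&&CA\le t<t_c.\label{Lell}
\end{align}
The functions $H_k$ are universal, are given by the recursion \eqref{rec}, and converge exponentially as $\sigma\to\infty$. In particular $H_0=1$, $H_1=1+\ln(t_c/t)$ and $H_2(\infty)=1-\pi^2/6$. The early stage is described by
\begin{equation}\label{early}
L^2=\frac{A}{8\pi\ln(t/A)}\Big[1-\frac t{t_v}+O\Big(\frac{\ln\ln(t/A)}{\ln(t/A)}\Big)\Big],\qquad CA\le t<t_c .
\end{equation}
\end{theorem}

This describes the transition from the critical-mass law to \eqref{lead}. The \emph{second main result} determines the two constants.

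\begin{theorem}\label{T2}
Assume \eqref{H}. The ratio $t_c/t_v$ has a universal asymptotic expansion to all orders in $1/\Lambda$, which begins
\begin{equation}\label{tc}
t_c=\frac{A}{32\pi\eps}\Big[1-\frac1\Lambda+\frac{\zeta(2)-1}{\Lambda^3}+\frac{\zeta(2)+\zeta(3)-\frac32}{\Lambda^4}+O(\Lambda^{-5})\Big],
\end{equation}
where $\zeta$ is the Riemann zeta function. Let $b=1+\pi^2/6$. There is a constant
\begin{equation}\label{beta}
\beta=t_c^{-1}\Lambda^{-b}\,e^{2\Lambda-\Lambda^2/2}\,\big(1+O(1/\Lambda)\big)
\end{equation}
such that, for $t_c/\Lambda^2\le t<t_c$,
\begin{equation}\label{law}
L=2e^{-1-\gamma/2}\sqrt\theta\,\exp\Big\{-\frac x2+\frac{b\ln x-1}{2x}+O\Big(\frac{\sqrt{t_c/t}}{x^2}\Big)\Big\},
\qquad x=\sqrt{2\ln\frac{t}{\beta t_c\theta}}.
\end{equation}
\end{theorem}

As $t\to t_c$, \eqref{law} agrees with the formula of \cite{DLV} to the stated accuracy $O(x^{-2})$ of that formula, with the same $\beta$. (The variable $x$ there differs from ours by a shift.)

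The \emph{third main result} holds for every supercritical mass and goes beyond all logarithmic orders.

\begin{theorem}\label{T3}
There is a function $\mathcal U$ with the following property. For each radial solution with $N>8\pi$ there is a unique $\beta>0$ such that, for every $\alpha>0$,
\begin{equation}\label{univ}
L(t)=\sqrt\theta\;\mathcal U(\beta\theta)\,\big(1+O(\theta^{1-\alpha})\big)\qquad\text{as }t\to t_c .
\end{equation}
With this $\beta$, \eqref{law} holds as $t\to t_c$. The implied constants may depend on $\alpha$ and on the solution.
\end{theorem}

Several tools come from earlier work. Backward Gaussians were used as test functions for RKSE in \cite{Wei,BZ}. Nonlocal equations for the width appear in the gluing constructions \cite{DPDMW,BDPM}; here such an equation is derived for all data in the class \eqref{H}. The idea of escaping logarithmic scales by comparing two solutions comes from the work of Fermanian Kammerer and Zaag on the semilinear heat equation \cite{FZ}. The comparison of modes in Section \ref{s:univ} is a discrete form of an argument in \cite{MZ}.

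\subsection{Outline of the paper}

Section \ref{s:id} collects exact identities. Section \ref{s:prof} shows that the solution approaches a steady profile and proves \eqref{early}. Section \ref{s:amp} derives two amplitude equations, and Section \ref{s:sol} solves them and proves Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s:rate} and \ref{s:univ}. Section \ref{s:con} discusses limitations. The appendices treat the coefficients of the expansion.

\section{Exact identities for radial solutions}\label{s:id}

Let $\xi=r^2$, and let $2\pi m(\xi,t)$ be the mass in the disc of radius $r$. Then $\rho=2m_\xi$ and $|\nabla c|=m/r$. The function $m$ increases from $0$ to $M=4(1+\eps)$ and solves
\[
m_t=4\xi m_{\xi\xi}+2mm_\xi .
\]
The steady states are $m_\mu=4\xi/(\xi+\mu)$, $\mu>0$. Put $w=4-m$, $w_\mu=4-m_\mu$ and
\[
F=4\xi m_\xi-m(4-m)=-4(\xi w)_\xi+w^2 .
\]
Then $F(0,t)=0$, and differentiation gives
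\begin{equation}\label{F}
m_t=F_\xi,\qquad F_t=4\xi F_{\xi\xi}+(2m-4)F_\xi=4(\xi F_\xi)_\xi-2wF_\xi .
\end{equation}

For $0\le s<t_c$ and $t>s$ define
\[
E(s,t)=\int_0^\infty e^{-\frac{\xi}{4(t-s)}}w(\xi,s)\,d\xi,\qquad
Q(s,t)=\frac1{4(t-s)}\int_0^\infty e^{-\frac{\xi}{4(t-s)}}w(\xi,s)^2d\xi .
\]
The weight $\phi=e^{-\xi/4(t-s)}$ solves $\phi_s+4\xi\phi_{\xi\xi}=0$. Since $w_s=-F_\xi$, integration by parts gives $\p_sE=\int\phi_\xi w^2d\xi=-Q$. Since $w$ is bounded, $E\to0$ as $s\to t$. Therefore
\begin{equation}\label{id}
E(s,t)=\int_s^tQ(s',t)\,ds',\qquad 0\le s<t\le t_c .
\end{equation}
These identities hold for any mass.

From here to the end of Section \ref{s:rate} we assume \eqref{H} and rescale so that $A=32\pi$. Then $M\le5$, and the virial identity gives
\begin{equation}\label{vir}
t_c<t_v=\frac1\eps,\qquad \int_0^\infty(M-m)\,d\xi=\int_0^\infty\xi m_\xi\,d\xi\le16,\qquad \int_0^\infty w_+^2\,d\xi\le64 .
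\end{equation}
Also $w\ge-4\eps$. At $t=0$ we have $\int(M-m)\,d\xi=16$ and $\int\xi(M-m)\,d\xi\le C$. Writing $w=(M-m)-4\eps$, we find for $G(t)=E(0,t)$ that
\begin{equation}\label{G}
G=16-16\eps t+O(t^{-1}),\qquad G'=-16\eps+O(t^{-2}),\qquad G''=O(t^{-3}).
\end{equation}

\section{Approach to the self-similar form}\label{s:prof}

\begin{lemma}\label{l:F}
$|F(\xi,t)|\le C/t$ for $0<t<t_c$.
\end{lemma}

\begin{proof}
Let $F_\infty=M(M-4)\le20\eps$. By \eqref{vir}, $\int|F-F_\infty|\,d\xi\le C$ at all times. Equation \eqref{F} is the planar heat equation with a drift that is bounded for $r\ge1$. By interior estimates, $F\to F_\infty$ as $r\to\infty$, locally uniformly in $t\in(0,t_c)$. So $U=(|F|-2F_\infty)_+$ has compact support in $0<\xi<\infty$, and $\|U\|_1\le C$. For $p\ge2$,
\[
\frac d{dt}\int U^pd{\bf r}=-\frac{4(p-1)}p\int|\nabla U^{p/2}|^2d{\bf r}+2\int w_\xi U^pd{\bf r}.
\]
The last term is nonpositive, so we have the same inequalities as for the heat equation. Nash's argument \cite{Nash,FS}, which applies $\|f\|_2^2\le C\|f\|_1\|\nabla f\|_2$ to $f=U^{p/2}$ for $p=2,4,8,\dots$, gives $\|U\|_\infty\le C/t$. Finally, $\eps<1/t$.
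\end{proof}

Define the continuous function $\mu(t)$ by $m(\mu(t),t)=2$. By \eqref{vir}, $\mu\le8$. The next lemma shows that $F$ controls the distance from $m$ to $m_\mu$.

\begin{lemma}\label{l:prof}
Let $\delta>0$ be less than a small absolute constant.
\begin{enumerate}
\item[(a)] $|m-m_{\mu(t)}|(\xi,t)\le\frac12\sup\{|F(\xi',t)|:\xi'\le\max(\xi,\mu(t))\}$.
\item[(b)] Let $\bar\mu=\max(\mu(s),\mu(t))$. If $|F|\le\delta$ on $[0,\bar\mu]\times[s,t]$, then $|\mu(s)-\mu(t)|\le2\delta(t-s+\bar\mu)$.
\item[(c)] Let $\mu=\mu(t)<t$. If $|F|\le\delta$ on $[0,2\mu]\times[t-\mu,t]$, then $m(\xi,t)=m_\mu(\xi)(1+O(\sqrt\delta))$ for $\xi\le\mu$. In particular $L^2=\mu(1+O(\sqrt\delta))$.
\item[(d)] Suppose that $\mu(s)\le\tau_0$ and $|F(\xi,s)|\le\delta(1+\xi/\tau_0)^{1/4}$ for $t-\tau_0\le s\le t$. Then, with $\mu=\mu(t)$,
\[
\int_{t-\tau_0}^tQ(s,t)\,ds=4\mu\ln\frac{4e^{-\gamma}\tau_0}{\mu}+O\big(\mu^{3/2}\tau_0^{-1/2}+\delta\tau_0\big).
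\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the variable $z=\ln(\xi/\mu)$, the difference $f=m-m_\mu$ solves
\[
4f_z=(4-m-m_\mu)f+F,\qquad f(0)=0 .
\]
We have $m_\mu=2+2\tanh(z/2)$, and $m-2$ has the sign of $z$. Hence
\[
|f(z)|\le\frac{\sup|F|}4\int_0^{|z|}\frac{\cosh(z'/2)}{\cosh(z/2)}\,dz'\le\frac{\sup|F|}2 .
\]

(b) By \eqref{F}, $|\int_0^{\bar\mu}(m(\xi,t)-m(\xi,s))\,d\xi|\le\delta(t-s)$. Replace $m$ by $m_\mu$ using (a), and note that $-\p_\mu m_\mu\ge\xi/\bar\mu^2$ for $\xi,\mu\le\bar\mu$.

(c) Rescale so that $\mu(t)=1$. By (b) and continuity, $\mu(s)=1+O(\delta)$ on $[t-1,t]$. By (a), $m\le1$ for $r\le\frac12$ during this interval. There $m_s=m_{rr}+(m-1)m_r/r\le m_{rr}$, so
\begin{equation}\label{erf}
m\le2r+\operatorname{erf}\frac{r}{2\sqrt{s-t+1}} .
\end{equation}
Thus $\nabla c$ is bounded for $s\ge t-\frac12$. Interior parabolic estimates for \eqref{KS} now bound $\rho(\cdot,t)$ in $C^2(r\le\frac14)$, and so bound $m_{\xi\xi}=\rho_r/4r$. Interpolation with (a) gives $\p_\xi(m-m_1)=O(\sqrt\delta)$ for $\xi\le\frac1{16}$. Together with (a), this proves (c).

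(d) Let $\tau=t-s$ and $q(z)=\int_0^\infty16z^2(z+4v)^{-2}e^{-v}dv$. By (a), $Q(s,t)=q(\mu(s)/\tau)+O(\delta)$. Since $|q'(z)|\le C/(1+z)$, part (b) lets us replace $\mu(s)$ by $\mu(t)$ with the same error. In terms of the exponential integral $\mathrm E_1$,
\[
\int_0^{\tau_0}q(\mu/\tau)\,d\tau=4\mu\int_0^\infty\mathrm E_1\Big(\frac{\mu v}{4\tau_0}\Big)\frac{dv}{(1+v)^2}.
\]
It remains to use $\mathrm E_1(z)=-\gamma-\ln z+O(\sqrt z)$ for $z>0$, and $\int_0^\infty(1+v)^{-2}\ln v\,dv=0$.
\end{proof}

\begin{lemma}\label{l:early}
We have $\eps t_c\to1$ as $\eps\to0$, uniformly under \eqref{H}, and $\mu\le C\eps\theta$. There is $t_0=t_0(K)$ such that
\begin{equation}\label{early2}
\mu(t)\ln t=4(1-\eps t)+O(\ln\ln t/\ln t),\qquad t_0\le t<t_c .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $t_c$ is large. The decreasing function $Z=M-m$ satisfies $Z_t\ge4\xi Z_{\xi\xi}+10Z_\xi$, so it is a supersolution of the heat equation in $\mathbb R^5$. The initial moments give $16\le5+\xi_1Z(1,0)+C/\xi_1$ for every $\xi_1>1$. Hence $Z(1,0)\ge c_0$, and $Z(1,t)\ge c_0(1+t)^{-5/2}$ with a smaller $c_0$.

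If $c_0(1+t_c)^{-5/2}\ge5\eps$, then $m(1,t)\le4-\eps$ up to $t_c$. By comparison, $m$ stays below a sufficiently narrow steady state on $[0,1]$. Then $\nabla c$ stays bounded, which is impossible. So $t_c\to\infty$ as $\eps\to0$.

By Lemma \ref{l:F}, $F$ is small near $t_c$. If $\mu$ stayed away from zero there, Lemma \ref{l:prof}(a) and a rescaling of \eqref{erf} would again bound $\nabla c$. So $\mu\to0$ along a sequence tending to $t_c$, and Lemma \ref{l:prof}(b) gives
\begin{equation}\label{mutheta}
\mu(t)\le C\theta/t,\qquad t\ge t_0 .
\end{equation}

Now use $G(t)=\int_0^tQ(s,t)\,ds$ and Lemma \ref{l:prof}(d) with $\delta=C/t$. Since $Q\ge0$ and $G\le16$, the choice $\tau_0=t/2$ gives $\mu\le C/\ln t$. The choice $\tau_0=t/\ln t$ then gives
\[
\int_{t-\tau_0}^tQ\,ds=4\mu\ln t+O(\ln\ln t/\ln t).
\]
The rest of the integral is $O(\ln\ln t/\ln t)$. Indeed, $Q\le C/t$ for $s\le\sqrt t$ by \eqref{vir}, and $Q\le C\mu(s)/(t-s)+C/s^2$ for $s\ge\sqrt t$ by Lemma \ref{l:prof}(a). With \eqref{G} this proves \eqref{early2}. Letting $t\to t_c$ gives $\eps t_c\to1$. Finally, $\mu\le8$ and \eqref{mutheta} give $\mu\le C\eps\theta$.
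\end{proof}

Formula \eqref{early} follows from \eqref{early2} and Lemma \ref{l:prof}(c).

\section{Amplitude equations}\label{s:amp}

We pass to the variables $\sigma$ and $y=\xi/\theta$. The two amplitudes are
\begin{equation}\label{B}
\nu=\frac\mu\theta,\qquad B=-\frac14\p_2E(t,t_c)=-\frac1{16}\int_0^\infty ye^{-y/4}w\,dy,
\end{equation}
where $\p_2$ acts on the second argument. By Lemma \ref{l:early} and \eqref{G},
\begin{equation}\label{B0}
\nu\le C\eps,\qquad B(0)=4\eps+O(\eps^2).
\end{equation}
Put $\sigma_0=\eps^{1/20}$, $\sigma_1=\eps^{1/40}$ and $\psi=(1+y)^{1/4}$. Note that $\eps=e^{-\gamma}\Lambda e^{-\Lambda}$. We shall prove by induction on the integer $S\ge1$ that
\begin{equation}
|F|\le e^{-0.9\sqrt{\Lambda^2+2\sigma}}\,\psi(y)\qquad\text{for }\sigma_0\le\sigma\le S.\tag{$I_S$}
\end{equation}
Lemma \ref{l:F} gives $|F|\le C\eps^{0.95}$ for $\sigma\ge\sigma_0$, which proves $(I_1)$. Assume $(I_S)$ and set
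\[
\bl(\sigma)=\sqrt{\Lambda^2+2\min(\sigma,S+1)},\qquad D=e^{-0.9\bl},\qquad\eta=D^{1/4}.
\]
These functions vary slowly, because $|\bl(\sigma')-\bl(\sigma)|\le2|\sigma'-\sigma|/\bl(\sigma)$. No constant below depends on $S$.

Let $t_S$ and $\theta_S$ correspond to $\sigma=S$. Since $m\le5$, the function $D(S)\,[1+(\xi+6(t-t_S))/\theta_S]^{1/4}$ is a supersolution of \eqref{F} for $t\ge t_S$. The maximum principle and Lemma \ref{l:prof}(a) give
\begin{equation}\label{FD}
|F|\le2D\psi,\qquad w=\frac{4\nu}{\nu+y}+O(D\psi)\qquad\text{for all }\sigma\ge\sigma_0 .
\end{equation}
Apply Lemma \ref{l:prof}(b) on the successive intervals during which $\theta$ halves, and sum. Together with \eqref{B0} for $\sigma<\sigma_0$, this gives
\begin{equation}\label{nuD}
\nu\le CD\qquad\text{for all }\sigma>0 .
\end{equation}

Let $g(y)$ satisfy $g(0)=1$, $|g|\le Ce^{-y/8}$ and $|g'|\le C/\eta$. We claim that
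\begin{equation}\label{gw}
\frac1{16}\int_0^\infty gw^2dy=\nu+O(R),\qquad R(\sigma)=D^{3/2}+\eps\,\mathbf 1_{\{\sigma<\sigma_0\}} .
\end{equation}
For $\sigma<\sigma_0$ this follows from \eqref{vir} and $w\ge-4\eps$. For $\sigma\ge\sigma_0$, insert \eqref{FD}. Replacing $g$ by $1$ in the main term costs $O(\nu^2\eta^{-1}|\ln\nu|)$, and the other terms are $O(D\nu|\ln\nu|+D^2)$. By \eqref{nuD} all of these are $O(D^{3/2})$.

Extend functions of $\sigma$ by zero to $\sigma<0$, and define
\[
\cK_\eta f(\sigma)=\int_0^\infty e^{-u}f(\sigma+u)\,du+\int_{\eta(\sigma)}^\infty\frac{f(\sigma)-f(\sigma-u)}{e^u-1}\,du .
\]

\begin{lemma}\label{l:amp}
Under $(I_S)$,
\begin{align}
B'&=-\nu+O(R),&&\sigma>0,\label{a1}\\
\nu\ln\frac{4e^{-\gamma}}\nu&=B+\cK_\eta\nu+O(e^{-1.02\bl}),&&\sigma\ge\sigma_1,\label{a2}\\
\frac{G(t_c)}{4t_c}&=\int_0^\infty e^{-\sigma}\nu\,d\sigma+O(\eps^{1.05}).\label{a3}
\end{align}
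\end{lemma}

\begin{proof}
We have $B'=\frac\theta4\p_2Q(t,t_c)=-\frac1{16}\int(1-y/4)e^{-y/4}w^2dy$, so \eqref{gw} gives \eqref{a1}. Likewise \eqref{id} and \eqref{gw} give
\begin{equation}\label{fut}
\frac{E(t,t_c)}{4\theta}=\int_0^\infty e^{-u}\big[\nu+O(R)\big](\sigma+u)\,du .
\end{equation}
At $\sigma=0$ this is \eqref{a3}.

For \eqref{a2}, fix $t$ and $\theta=t_c-t$. Integrate the $s$-derivative of $E(s,t)-E(s,t_c)+\theta\p_2E(s,t_c)$ over $0<s<t$. The result is the exact relation
\begin{multline}\label{exact}
4\theta B+E(t,t_c)+\big[G(t)-G(t_c)+\theta G'(t_c)\big]\\
=\int_0^t\big[Q(s,t)-Q(s,t_c)+\theta\p_2Q(s,t_c)\big]ds .
\end{multline}
Divide by $4\theta$. By \eqref{G}, the bracket on the left contributes $O(\theta/t^3)=O(\eps^2\sigma_1^{-3}e^{-\sigma})$.

On the right put $t_c-s=\theta e^u$ and $p=e^{-u}$. The integrand becomes
\[
\frac{du}{e^u-1}\cdot\frac1{16}\int_0^\infty g_p(y)\,w(y,\sigma-u)^2dy,
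\]
where
\[
g_p(y)=p^{-2}\Big[e^{-\frac y{4(1-p)}}-(1-p)\Big(1+p-\frac{py}4\Big)e^{-y/4}\Big].
\]
We have $g_p(0)=1$, $|g_p|\le Ce^{-y/8}$ and $|g_p'|\le C/(1-p)$; for $p\le\frac12$ use Taylor's formula in $p$. So \eqref{gw} applies when $u\ge\eta$, and this range contributes
\[
\int_\eta^\infty\frac{\nu(\sigma-u)}{e^u-1}\,du+O\big(D^{3/2}|\ln\eta|+\eps\sigma_0\sigma_1^{-1}e^{-\sigma}\big).
\]
For $u\le\eta$, the two terms of \eqref{exact} evaluated at $t_c$ contribute $O(D\eta)$. To the remaining term apply Lemma \ref{l:prof}(d) with $\tau_0=\theta(e^\eta-1)$. It contributes
\[
\nu\ln\frac{4e^{-\gamma}(e^\eta-1)}\nu+O(D^{5/4})
=\nu\ln\frac{4e^{-\gamma}}\nu-\int_\eta^\infty\frac{\nu(\sigma)\,du}{e^u-1}+O(D^{5/4}).
\]
Combine these with \eqref{fut}. The total error is $O(e^{-1.125\bl}+\eps^{1.025}e^{-\sigma})$, which is $O(e^{-1.02\bl})$.
\end{proof}

\section{Solution of the amplitude equations}\label{s:sol}

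Fix a base point $\sigma_*\ge0$; a star denotes values at $\sigma_*$. Suppose that
\begin{equation}\label{Bstar}
e^{-1.01\bl_*}\le B_*\le e^{-0.99\bl_*}.
\end{equation}
Define $\ell_*>1$ and the function $h$ by
\begin{equation}\label{ell}
B_*=4e^{-\gamma}\ell_*e^{-\ell_*},\qquad\nu(\sigma)=4e^{-\gamma}e^{-\ell_*}h(\sigma).
\end{equation}
Then $0.98\le\ell_*/\bl_*\le1.02$. Let $\cM_\eta f=\cK_\eta f-\int_{\sigma_*}^\sigma f$, and let $\cM$ be the same operator with $\eta=0$. Without the errors and the cutoff, \eqref{a1} and \eqref{a2} read
\begin{equation}\label{rec}
h=1+\ell_*^{-1}(h\ln h+\cM h).
\end{equation}
Inserting the formal series $h=\sum_kh_k(\sigma;\sigma_*)\ell_*^{-k}$ determines the $h_k$ recursively:
\begin{equation}\label{hk}
\begin{gathered}
h_0=1,\qquad h_1=1-(\sigma-\sigma_*)-\ln(1-e^{-\sigma}),\\
h_2=h_1+\cM h_1,\qquad h_3=h_2+\tfrac12h_1^2+\cM h_2,\qquad\dots
\end{gathered}
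\end{equation}
We define $H_k(\sigma)=h_k(\sigma;\sigma)$ and the weight
\[
\omega(\sigma)=e^{|\sigma-\sigma_*|/2}(1+\sigma^{-1/2}).
\]
Appendix \ref{ap:A} shows that $|h_k|$ and $\min(\sigma,1)|h_k'|$ are bounded by a constant times a power of $1+\ln\omega$, uniformly in $\sigma_*$. It also shows that
\begin{equation}\label{Mb}
|f|\le\omega\quad\Longrightarrow\quad|\cM_\eta f|\le\big(2\ln(1/\eta)+C\big)\,\omega=(0.45\,\bl+C)\,\omega .
\end{equation}

\begin{lemma}\label{l:loc}
Under $(I_S)$ and \eqref{Bstar}, $\big|h-\sum_{k\le n}h_k\ell_*^{-k}\big|\le C\ell_*^{-n-1}\omega$ for all $\sigma>0$.
\end{lemma}

\begin{proof}
Call a quantity negligible if it is $O(\ell_*^{-j}\omega)$ for each fixed $j$. Let $\tilde h=\sum_{k\le n}h_k\ell_*^{-k}$ where $\ln\omega\le\ln^2\ell_*$, and $\tilde h=1$ at the other points $\sigma>0$. Then $\frac12\le\tilde h\le2$, and $\tilde h$ differs negligibly from the sum. Let
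\[
\mathcal W=\{\sigma\ge\sigma_1:\ |\sigma-\sigma_*|\le\bl_*\}.
\]

Outside $\mathcal W$, both $h$ and $\tilde h$ are negligible. Indeed, if $|\sigma-\sigma_*|>\bl_*$, then \eqref{nuD} gives $h\le C\ell_*e^{0.11\bl_*+|\sigma-\sigma_*|/10}$. In the remaining case $\sigma<\sigma_1$ and $\bl_*=\Lambda+O(1)$. Then \eqref{B0} gives $h\le C\Lambda^2e^{0.01\Lambda}$, whereas $\omega\ge\eps^{-1/80}$.

On $\mathcal W$ we have $\bl=\bl_*+O(1)$. Integrate \eqref{a1} from $\sigma_*$, insert the result in \eqref{a2}, and divide by $B_*/\ell_*$. This gives
\[
h(\ell_*-\ln h)=\ell_*+\cM_\eta h+O(\ell_*e^{-0.01\bl_*}).
\]
By the recursion, $\tilde h$ satisfies this equation on $\mathcal W$ with error $O(\ell_*^{-n}\omega)$. Here $(\cM-\cM_\eta)h_k$ is negligible, by the bound on $h_k'$ and because $\eta/\sigma_1\le\eta^{1/2}$.

By \eqref{nuD}, the slope of $z\mapsto z(\ell_*-\ln z)$ between $h$ and $\tilde h$ is at least $0.9\bl_*-C$. This is about twice the constant in \eqref{Mb}. Subtracting the two equations, we find that the finite number $Z=\sup_{\sigma>0}|h-\tilde h|/\omega$ satisfies $Z\le0.6Z+C\ell_*^{-n-1}$.
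\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the law on $[0,S+1]$.} Wherever \eqref{Bstar} holds, put $\ell(\sigma_*)=\ell_*$. By \eqref{B0}, it holds strictly at $0$, and $\ell(0)=\Lambda+O(\eps)$.

We have $B'=-4e^{-\gamma}e^{-\ell}(\ell-1)\ell'$, and $1+\sigma^{-1/2}$ is comparable to $\sqrt{t_c/t}$. The term $Re^\ell$ is negligible. So \eqref{a1} and Lemma \ref{l:loc} at $\sigma=\sigma_*$ give \eqref{ode}. They also give \eqref{Lell} with $\mu$ in place of $L^2$.

Integrating \eqref{ode} with $n=0$ gives
\[
(\ell-1)^2=(\Lambda-1)^2+2\sigma+O\big((1+\sigma)/\Lambda\big).
\]
Thus $\ell=\bl\,(1+O(1/\Lambda))$ as long as \eqref{Bstar} has held and $\sigma\le S+1$. This strictly improves \eqref{Bstar}, which therefore holds on all of $[0,S+1]$ by continuity. In particular,
\begin{equation}\label{nulow}
\nu\ge e^{-1.01\bl}\qquad\text{for }1\le\sigma\le S+1 .
\end{equation}

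\emph{Step 2: an upper bound for $m$ on $[1,S+1]$.} Let $v=ye^{1.02\bl}$ and $\hat m=4v/(1+v)$. By \eqref{nulow}, the scale $e^{-1.02\bl}$ of $\hat m$ is less than $\nu/100$. We claim that
\begin{equation}\label{mhat}
m\le\hat m+y/200 .
\end{equation}
For $y\le\nu$ we have $\hat m\ge1.9\,m_\mu$, and Lemma \ref{l:prof}(c) applies. For $y\ge\nu$ we have $\hat m-m_\mu\ge\nu/y$. Since $D=o(\sqrt\nu)$, \eqref{FD} gives $m-m_\mu\le CD\psi\le\nu/y+y/200$.

\emph{Step 3: a barrier for $F$.} Equation \eqref{F} reads $\mathcal LF=0$, where
\[
\mathcal L=\p_\sigma-4y\p_y^2-(2m-4-y)\p_y .
\]
Let $Y=\ln(1+v)-v/(1+v)$ and $\chi=y\p_yY=v^2/(1+v)^2$. One checks that
\[
4y\p_y^2Y+(2\hat m-4)\p_yY=0,\qquad\p_\sigma Y\ge0,\qquad Y\le\chi\,(1+\ln(1+v)),
\]
the last inequality being equivalent to $\ln(1+v)\le v$. From \eqref{mhat} and $2\hat m=8\sqrt\chi\le2+8\chi$ we get
\[
\mathcal LY\ge0.99\chi,\qquad\mathcal L\psi\ge\frac{y+4-2m}{4(1+y)}\,\psi\ge0.24\psi-2\chi .
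\]
Set $\Phi=e^{-0.95\bl}(Y+\psi/100)$. Since $\bl'=1/\bl$ and $\ln(1+v)\le1.02\bl+\ln(1+y)$,
\[
e^{0.95\bl}\mathcal L\Phi\ge(0.99-0.969-0.02)\chi+(0.0024-C/\bl)\psi>0 .
\]
At $\sigma=1$ we have $|F|\le C\eps\le\Phi$. Also $F$ is bounded and vanishes at $y=0$, while $\Phi\to\infty$ as $y\to\infty$. By the maximum principle,
\[
|F|\le\Phi\le C\bl e^{-0.95\bl}\psi\le D\psi\qquad\text{for }1\le\sigma\le S+1 .
\]
This proves $(I_{S+1})$. Hence Step 1 holds for all $\sigma$.

It remains to replace $\mu$ by $L^2$. For $\sigma\ge\sigma_1$, Lemma \ref{l:prof}(c) gives $L^2=\mu(1+O(\sqrt D))$. For $\sigma<\sigma_1$ and $t\ge t_0$ it gives $L^2\le2\mu$, and there all terms of \eqref{Lell} are bounded by the error term.
\end{proof}

\section{Collapse time and blow-up rate}\label{s:rate}

\begin{proof}[Proof of Theorem \ref{T2}]
Insert \eqref{G} and Lemma \ref{l:loc} with $\sigma_*=0$ into \eqref{a3}. Since $\int e^{-\sigma}\omega\,d\sigma<\infty$, we obtain
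\begin{equation}\label{kappa}
\frac{t_v}{t_c}=1+\sum_{k=0}^n\frac{\kappa_k}{\Lambda^{k+1}}+O(\Lambda^{-n-2}),\qquad\kappa_k=\int_0^\infty e^{-\sigma}h_k(\sigma;0)\,d\sigma .
\end{equation}
Appendix \ref{ap:B} gives $\kappa_0=\kappa_1=1$, $\kappa_2=2-\zeta(2)$ and $\kappa_3=\frac92-3\zeta(2)-\zeta(3)$. Inverting the series gives \eqref{tc}.

Next let $\Psi(\ell)=\frac12(\ell-2)^2+b\ln\ell$, so that
\[
\frac{\Psi'(\ell)}{\ell-1}=1-\frac1\ell+\frac{\zeta(2)}{\ell^2}+O(\ell^{-3}).
\]
Multiply this by \eqref{ode} with $n=2$ and use \eqref{Hinf}. Since $H_1(\infty)=1$ and $H_2(\infty)=1-\zeta(2)$, the limiting terms of orders $\ell^{-1}$ and $\ell^{-2}$ cancel:
\[
\frac d{d\sigma}\Psi(\ell)=1+O\big(\ell^{-3}+\Lambda^{-1}e^{-\sigma/2}(1+\sigma^{-1/2})\big).
\]
The integral of the error over $(\sigma,\infty)$ is $O(1/\ell(\sigma))$. So $\Psi(\ell)-\sigma$ has a limit, which we write as $2-\ln(\beta t_c)$. Then
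\begin{equation}\label{Psi}
\Psi(\ell)=\sigma+2-\ln(\beta t_c)+O(1/\ell),\qquad\sigma\ge0 .
\end{equation}
At $\sigma=0$ this is \eqref{beta}.

Finally write $L=2e^{-1-\gamma/2}\sqrt\theta\,e^{-X/2}$. For $t\ge t_c/\Lambda^2$, \eqref{Lell} with $n=1$ gives
\[
X=\ell-2-H_1/\ell+O\big(\ell^{-2}\sqrt{t_c/t}\big).
\]
By \eqref{Psi} and $H_1=1+\ln(t_c/t)$,
\[
\frac{X^2}2+b\ln X=\Psi(\ell)-H_1+O\Big(\frac{\sqrt{t_c/t}}\ell\Big)=\frac{x^2}2+1+O\Big(\frac{\sqrt{t_c/t}}\ell\Big).
\]
Hence $X=x+(1-b\ln x)/x+O(x^{-2}\sqrt{t_c/t})$, which is \eqref{law}.
\end{proof}

Collapse times for the Gaussian data $\rho_0=(N/\pi)e^{-r^2}$, which have $A=N$, were published in \cite{DLV}. The table compares them with the explicit terms of \eqref{tc}.

\begin{center}
\begin{tabular}{ccccc}
$\eps$&$\Lambda$&virial bound&formula \eqref{tc}&$t_c$ from \cite{DLV}\\\hline
0.0250&4.648&10.000&8.140&8.123\\
0.0375&4.123&6.667&5.335&5.325\\
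0.0500&3.737&5.000&3.946&3.942\\
0.0625&3.427&4.000&3.119&3.120
\end{tabular}
\end{center}

The differences are below $0.3\%$, with no fitted parameter. This is only an illustration, since the theorem does not guarantee such accuracy at these values of $\eps$.

\section{Universality beyond logarithmic orders}\label{s:univ}

In this section $N>8\pi$ is arbitrary. We use Mizoguchi's theorem \cite{Miz} in the form stated in \cite[Section 1.2]{BC1}. It says that every radial solution with $N>8\pi$ can be written as $\rho=8\lambda^2/(\lambda^2+r^2)^2+\tilde\rho$, where $\lambda(t)$ obeys \eqref{lead},
\[
\lambda^2\|\tilde\rho\|_\infty\to0\ \text{ as }t\to t_c,\qquad\sup_t\|\tilde\rho\|_{L^1(r<r_0)}\to0\ \text{ as }r_0\to0 .
\]
Consequently, as $\sigma\to\infty$,
\begin{equation}\label{input}
w\to0\ \text{ locally uniformly in }y>0,\qquad\theta\|\rho\|_\infty=e^{o(\sigma)},\qquad\theta/L^2\to\infty .
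\end{equation}
We have $w\ge2$ for $y\le4/(\theta\|\rho\|_\infty)$. So \eqref{id} gives
\begin{equation}\label{low}
\int_0^\infty e^{-y/4}w\,dy=\frac14\int_0^\infty e^{-u}\int_0^\infty e^{-y/4}w(y,\sigma+u)^2dy\,du\ge e^{-o(\sigma)} .
\end{equation}

Take two solutions, each in its own variables $(y,\sigma)$. For $0\le d\le\infty$ set
\[
P(y,\sigma)=\int_0^y\big[w_1(y',\sigma)-w_2(y',\sigma+d)\big]dy',\qquad V=w_1(y,\sigma)+w_2(y,\sigma+d),
\]
where $d=\infty$ means that $w_2$ is replaced by $0$. Then $|P|\le Cy$. Since $\p_t\int_0^\xi w\,d\xi'=-F$,
\begin{equation}\label{P}
P_\sigma=\mathcal AP-VP_y,\qquad\mathcal A=4y\p_y^2+(4-y)\p_y+1 .
\end{equation}
The operator $\mathcal A-1$ is the radial Ornstein-Uhlenbeck operator of the plane, self-adjoint in $\mathcal H=L^2(e^{-y/4}dy)$. The eigenvalues of $\mathcal A$ are $1,0,-1,\dots$. The first two eigenfunctions are $1$ and $1-y/4$, and they have equal norms. Moreover,
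\begin{equation}\label{modes}
\langle P,1\rangle=4\int_0^\infty e^{-y/4}P_y\,dy,\qquad\langle P,1-y/4\rangle=16\big[B_1(\sigma)-B_2(\sigma+d)\big],
\end{equation}
with $B_i$ as in \eqref{B}.

\begin{lemma}\label{l:OU}
For each $\alpha>0$ there is $\sigma_\alpha$, independent of $d$, such that $\|P(\sigma+1)-e^{\mathcal A}P(\sigma)\|\le\alpha\|P(\sigma)\|$ for $\sigma\ge\sigma_\alpha$.
\end{lemma}

\begin{proof}
Since $V$ is bounded, $V_y\le0$ and $P(0,\sigma)=0$,
\begin{equation}\label{en}
\frac12\frac d{d\sigma}\|P\|^2+4\|\sqrt yP_y\|^2=\|P\|^2+\frac12\big\langle V_y-V/4,P^2\big\rangle\le C\|P\|^2 .
\end{equation}
Suppose the lemma fails. After shifting time and normalizing, we obtain solutions $P_j$ of \eqref{P} on $[0,1]$ with
\[
\|P_j(0)\|=1,\qquad\|P_j(1)-e^{\mathcal A}P_j(0)\|>\alpha .
\]
By \eqref{input}, their drifts $V_j$ tend to zero locally uniformly in $y>0$.

By \eqref{en}, $P_j$ is bounded in $L^\infty(\mathcal H)\cap L^2(\mathcal H^1)$, where $\mathcal H^1$ is the Gaussian Sobolev space of radial functions in the plane. Pass to a subsequence with $P_j\rightharpoonup\bar P$ and $P_j(0)\rightharpoonup P^0$. The limit solves $\bar P_\sigma=\mathcal A\bar P$ with datum $P^0$ against test functions in $C_c^\infty(0<y<\infty)$. These are dense in $\mathcal H^1$, because a point has zero capacity in the plane. Hence $\bar P=e^{\sigma\mathcal A}P^0$.

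By interior regularity, $P_j\to\bar P$ locally uniformly in $y>0$, $0<\sigma\le1$. The embedding $\mathcal H^1\subset\mathcal H$ is compact, so the convergence is strong in $L^2(\mathcal H)$. Along a subsequence it is then strong in $\mathcal H$ for almost every $\sigma$. For such $\sigma$, \eqref{en} gives $\limsup\|P_j(1)\|\le e^{C(1-\sigma)}\|\bar P(\sigma)\|$. Letting $\sigma\to1$ shows that $P_j(1)\to\bar P(1)$ strongly. Since $e^{\mathcal A}$ is compact, also $e^{\mathcal A}P_j(0)\to\bar P(1)$ strongly. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: comparison of modes.} Let $p_0$ and $p_1$ be the norms of the components of $P$ along $1$ and $1-y/4$. Let $p_2$ be the norm of the remainder, and $p=p_0+p_1+p_2$. Denote values at $\sigma+1$ by a superscript $+$. For $\alpha\le\frac1{20}$ and $\sigma\ge\sigma_\alpha$, Lemma \ref{l:OU} gives
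\[
p_0^+\ge ep_0-\alpha p,\qquad|p_1^+-p_1|\le\alpha p,\qquad p_2^+\le e^{-1}p_2+\alpha p .
\]
If $3p_0>p_1+p_2$ at some time, this inequality persists and $p_0$ at least doubles at each step. That contradicts $|P|\le Cy$. So
\begin{equation}\label{p0}
3p_0\le p_1+p_2,\qquad p\le3\max(p_1,p_2).
\end{equation}
It follows that $p_1>p_2$ implies $p_1^+>p_2^+$, and that $p_1\le p_2$ implies $p_2^+\le e^{-1+9\alpha}p_2$.

Thus, if $p_1\le p_2$ at a time $\sigma'$, the same holds at $\sigma'-1,\sigma'-2,\dots$ down to $\sigma_\alpha$. Using \eqref{en} between these times, we conclude that
\begin{equation}\label{fast}
p_1(\sigma')\le p_2(\sigma')\quad\Longrightarrow\quad\|P(\sigma)\|\le C_\alpha e^{-(1-9\alpha)\sigma}\quad\text{for }0\le\sigma\le\sigma' .
\end{equation}
The constant $C_\alpha$ does not depend on $\sigma'$ or $d$.

\emph{Step 2: the sign of $B$.} Take $d=\infty$. By \eqref{low} and \eqref{fast}, $p_1>p_2$ for all large $\sigma$, and then $p_0<p_1$ by \eqref{p0}. On the other hand,
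\[
\langle P,1\rangle+\langle P,1-y/4\rangle=-4\int_0^\infty ye^{-y/4}\p_yw_1\,dy\ge0 .
\]
By \eqref{modes}, $B_1>0$ for large $\sigma$. The same holds for $B_2$. Both are continuous and tend to zero, by \eqref{input}.

\emph{Step 3: the choice of scale.} By Step 2 there are $s_j,s_j'\to\infty$ with $B_1(s_j)=B_2(s_j')$. Passing to a subsequence, and exchanging the solutions if necessary, we may assume that $d_j=s_j'-s_j\ge0$ and $d_j\to d\in[0,\infty]$. For the shift $d_j$ we have $p_1(s_j)=0$, so \eqref{fast} applies with $\sigma'=s_j$. In the limit, for the shift $d$,
\[
\|P(\sigma)\|\le C_\alpha e^{-(1-9\alpha)\sigma}\qquad\text{for all $\sigma$ and all small }\alpha>0 .
\]
The lower bound \eqref{low} excludes $d=\infty$.

\emph{Step 4: the widths.} By \eqref{input} and parabolic regularity at the length scale $\|\rho\|_\infty^{-1/2}$, each $y$-derivative of $P$ is bounded by $e^{o(\sigma)}$ on $[0,1]$. Interpolating between $L^2(0,1)$ and $C^k[0,1]$ with $k$ large gives $P_{yy}(0,\sigma)=O(e^{-(1-\alpha)\sigma})$ for every $\alpha>0$. Since $\p_yw(0,\sigma)=-4\theta/L^2$ and $\theta/L^2\to\infty$,
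\[
\frac{L_1}{\sqrt{\theta_1}}(\sigma)=\frac{L_2}{\sqrt{\theta_2}}(\sigma+d)\,\big(1+O(e^{-(1-\alpha)\sigma})\big).
\]
Allowing $d\in\mathbb R$, this holds for either ordering of the two solutions.

Now fix as the second solution one to which Theorem \ref{T2} applies, with constant $\beta_2$. Define $\mathcal U$ by $L_2=\sqrt\theta\,\mathcal U(\beta_2\theta)$. A shift of $\sigma$ is a rescaling of $\theta$, so \eqref{univ} follows, and \eqref{law} transfers to the first solution as $t\to t_c$. A change of $\beta$ changes the exponent in \eqref{law} by a term of exact order $1/x$. Hence $\beta$ is unique.
\end{proof}

\section{Conclusion and Discussion}\label{s:con}

Near the critical mass, the collapse time and the width of a radial solution depend on the data only through $N$ and $A$, to every logarithmic order. In particular the virial bound on $t_c$ is asymptotically sharp, with relative defect $1/\Lambda$. At any supercritical mass, $t_c$ and $\beta$ determine the width up to a power of $t_c-t$. The proofs do not truncate an eigenfunction expansion. They therefore also answer a question raised in \cite{DLV}: the higher modes do not change the value $b=1+\pi^2/6$.

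The results have several limitations. Radial symmetry is used throughout. The constants $t_c$ and $\beta$ are computed only as $\eps\to0$, and we have not estimated $\eps_0$. The series are asymptotic, and we make no claim about their convergence. The function $\mathcal U$ is defined through a reference solution rather than in closed form. The exponent $1$ in \eqref{univ} comes from the first negative eigenvalue of $\mathcal A$. We expect it to be optimal but have not proved this.

\appendix

\section{Estimates for the operator $\cM$}\label{ap:A}

Write $\varsigma=\min(\sigma,1)$. To prove \eqref{Mb}, note first that $\int_0^\infty e^{-u}\omega(\sigma+u)\,du$ and $|\int_{\sigma_*}^\sigma\omega|$ are at most $C\omega(\sigma)$. So is $\int_{\varsigma/2}^\sigma\omega(\sigma-u)(e^u-1)^{-1}du$. For $u\le\varsigma/2$ we have $\omega(\sigma-u)\le(1+Cu/\varsigma)\,\omega(\sigma)$. Hence each of the terms $f(\sigma)$ and $f(\sigma-u)$ in the singular integral contributes at most $(\ln(1/\eta)+C)\,\omega$.

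Next, let $\mathcal C$ be the algebra of functions $f(\sigma;\sigma_*)$, smooth in $\sigma>0$, such that for each $j$
\[
\varsigma^j|\p_\sigma^jf|\le C_j(1+\ln\omega)^{J_j},
\]
with $C_j$ and $J_j$ independent of $\sigma_*$. We claim that $\cM$ preserves $\mathcal C$. This is clear for $\int_{\sigma_*}^\sigma f$. It is also clear for $g=\int_0^\infty e^{-u}f(\sigma+u)\,du$, since $g'=g-f$.

The singular integral commutes with differentiation. Near a given $\sigma$, split $f=f_1+f_2$ with a smooth cutoff, so that $f_1$ is supported within $\varsigma/2$ of $\sigma$ and $f_2$ vanishes within $\varsigma/4$. The contribution of $f_1$ to the $j$th derivative is at most
\[
C\varsigma\|f_1^{(j+1)}\|_\infty+C(1+|\ln\varsigma|)\|f_1^{(j)}\|_\infty .
\]
For $f_2$ we put the derivatives on the kernel and get at most
\[
C\int_{\varsigma/4}^\sigma(1+u^{-j-1})\,e^{-u}|f(\sigma-u)|\,du .
\]
Both bounds have the required form. By induction, every $h_k$ lies in $\mathcal C$.

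The same proof shows that $\cM$ preserves the ideal $\mathcal C'$ of functions whose bounds carry the extra factor $\varphi(\sigma)=e^{-\min(\sigma,\sigma_*)/2}$. Indeed, $\varphi$ is nonincreasing, is constant for $\sigma\ge\sigma_*$, and satisfies $\varphi(\sigma-u)\le e^{u/2}\varphi(\sigma)$.

Now run the recursion \eqref{rec} on the whole line, without extending by zero. It produces polynomials $h_k^\infty(\sigma-\sigma_*)$. On such a polynomial $f$, the two versions of $\cM$ differ by $\int_\sigma^\infty f(\sigma-u)(e^u-1)^{-1}du$, which lies in $\mathcal C'$. By induction $h_k-h_k^\infty\in\mathcal C'$. Setting $\sigma=\sigma_*$ gives
\begin{equation}\label{Hinf}
H_k(\sigma)=h_k^\infty(0)+O\big(e^{-\sigma/2}(1+\sigma^{-1/2})\big).
\end{equation}

\section{Calculation of the coefficients}\label{ap:B}

On the whole line $h_1^\infty(s)=1-s$. By \eqref{hk},
\[
H_2(\infty)=1+\int_0^\infty e^{-u}(1-u)\,du-\int_0^\infty\frac{u\,du}{e^u-1}=1-\zeta(2).
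\]

For the $\kappa_k$, take $\sigma_*=0$ and let $I_j[f]=\frac1{j!}\int_0^\infty\sigma^je^{-\sigma}f\,d\sigma$. The two terms of $\cM$ that involve only earlier times multiply the Laplace transform by
\[
\Sigma(p)=\int_0^\infty\frac{1-e^{-pu}}{e^u-1}\,du-\frac1p,\qquad\Sigma(1)=0,\qquad\Sigma'(1)=\zeta(2).
\]
The remaining term turns $I_j$ into $I_{j+1}$. Hence
\[
I_0[\cM f]=I_1[f],\qquad I_1[\cM f]=I_2[f]-\zeta(2)I_0[f].
\]
From $h_1=1-\sigma+\sum_{k\ge1}e^{-k\sigma}/k$ we get
\[
I_0[h_1]=1,\qquad I_1[h_1]=1-\zeta(2),\qquad I_2[h_1]=1-\zeta(2)-\zeta(3).
\]
It follows that $I_1[h_2]=2-3\zeta(2)-\zeta(3)$. Also
\[
I_0[h_1^2]=\int_0^1\Big(1-\ln\frac z{1-z}\Big)^2dz=1+2\zeta(2).
\]
Therefore $\kappa_0=\kappa_1=1$ and
\[
\kappa_2=I_0[h_1]+I_1[h_1]=2-\zeta(2),\qquad
\kappa_3=\kappa_2+\tfrac12I_0[h_1^2]+I_1[h_2]=\tfrac92-3\zeta(2)-\zeta(3).
\]

\end{document}
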